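\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{deftn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OK}{\mathcal{O}_K}

\title{The $p$-adic precision lemma, digit by digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the precision lemma of Caruso, Roe and Vaccon, for
arbitrary ultrametric Banach spaces. It consists of Baire's theorem and one
induction on digits, and does not use the open mapping theorem.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that the input of a $p$-adic function $f$ is known up to an error lying
in a lattice $H$. The main result of Caruso, Roe and Vaccon
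\cite[Lemma~3.4]{CRV14}, now called the \emph{precision lemma}, describes the
possible outputs exactly:
\[
f(v_0+H)=f(v_0)+f'(v_0)(H),
\]
provided that $f'(v_0)$ is surjective and that $H$ is small and not too
elongated. This formula has found several uses:
\begin{itemize}
\item Caruso, Roe and Vaccon \cite{CRV15} derived from it the precision of the
standard operations on matrices and subspaces;
\item Caruso \cite{Car15} applied it to resultants and subresultants;
\item Lairez and Vaccon \cite{LV16} applied it to $p$-adic differential equations;
\item the package ZpL \cite{CRV18} relies on it to track precision automatically.
\end{itemize}

The proof in \cite{CRV14} rests on two successive approximation arguments. The
first is contained in the open mapping theorem, which supplies preimages of
controlled norm under $f'(v_0)$. The second, an iteration of the kind introduced
by Graves \cite{Gra50}, turns these into preimages under $f$. We know of no other
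proof in the same generality. Caruso's lecture notes \cite[Theorem~3.16]{Car17}
treat finite-dimensional spaces over $\Qp$. Among related results, Gl\"ockner
\cite[Theorem~5.8]{Glo05} computes images of balls by the contraction principle
when the linear part is invertible, and Kuhlmann \cite{Kuh10} gives surjectivity
criteria for maps on spherically complete spaces.

We show that one approximation argument is enough. The idea is to compare both
sides of the formula with a third set, the \emph{closure} $L$ of $f'(v_0)(H)$.
Baire's theorem alone shows that $L$ is open. Differentiability then becomes a
congruence, and solving it one digit at a time gives $f(v_0+H)=f(v_0)+L$.
Since $L$ depends on $f$ only through its differential, the same conclusion
applied to that linear map gives $f'(v_0)(H)=L$.

The ingredients are classical. The use of Baire's theorem and of approximate
preimages comes from the Banach--Schauder proof of the open mapping theorem; see
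\cite[Proposition~8.6]{Sch02} for the ultrametric statement and
\cite[\S3.2]{Iof15} for nonlinear descendants of that argument. Lifting one digit
at a time is Hensel's method, of which \cite[Lemma~10.23]{AM69} and
\cite[\S3]{Kuh10} are abstract forms. Our contribution is to run these two
arguments as one, on the filtrations defined by $H$ and $L$.

In Section~\ref{sec:setting} we fix definitions. In Section~\ref{sec:main} we
state and prove the lemma. Section~\ref{sec:discussion}, on which the proof does
not depend, compares it with the original one.

\section{Ultrametric preliminaries}
\label{sec:setting}

\subsection{Banach spaces and lattices}

The setting is that of \cite{CRV14}. The field $K$ is complete for a nontrivial
ultrametric absolute value (see Remark~\ref{rem:trivial} for the trivial one),
and $\OK$ is its valuation ring. We fix any $\pi\in K$ with $0<|\pi|<1$; the
valuation need not be discrete.

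Banach spaces over $K$ carry ultrametric norms and may have any dimension. In
such a space $E$, the balls $\{\Vert x\Vert\le r\}$ and $\{\Vert x\Vert<r\}$ are
denoted by $B_E(r)$ and $B^-_E(r)$. An $\OK$-submodule of $E$ is a
\emph{lattice} if it is bounded and open. Like every open subgroup, a lattice is
closed.

The only theorem we quote is Baire's: \emph{if a nonempty complete metric space
is a countable union of closed subsets, then one of them has an interior point.}

\subsection{Differentials}

\begin{deftn}
\label{def:diff}
Consider $K$-Banach spaces $E$ and $F$, an open set $U\subset E$ and a point
$v_0\in U$. A map $f:U\to F$ is (strictly) \emph{differentiable} at $v_0$, with
differential a continuous linear map $A=f'(v_0):E\to F$, if for each
$\varepsilon>0$ there is $\delta>0$ such that $v_0+B_E(\delta)\subset U$ and
\begin{equation}
\label{eq:diff}
\Vert f(v)-f(w)-A(v-w)\Vert\le\varepsilon\,\Vert v-w\Vert
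\qquad\text{for all } v,w\in v_0+B_E(\delta).
\end{equation}
\end{deftn}

Note that \eqref{eq:diff} makes $f$ continuous on $v_0+B_E(\delta)$.

\section{Lattices and digits}
\label{sec:main}

We can now state the precision lemma and prove it.

\begin{lem}[Caruso, Roe and Vaccon]
\label{lem:main}
Let $E$ and $F$ be $K$-Banach spaces, let $U\subset E$ be open, and let
$f:U\to F$ be differentiable at $v_0\in U$ with $f'(v_0)$ surjective. For each
$\rho\in(0,1]$ there is $\delta>0$ such that
\[
f(v_0+H)=f(v_0)+f'(v_0)(H)
\]
whenever $0<r<\delta$ and $H$ is a lattice with
$B^-_E(\rho r)\subset H\subset B_E(r)$.
\end{lem}

\begin{proof}
Translate so that $v_0=0$ and $f(0)=0$, and write $A=f'(0)$.

\smallskip\noindent\emph{Step 1: the choice of $\delta$.}
Let $M$ be the closure of $A(B^-_E(\rho))$. As $A$ is onto,
$F=\bigcup_{n\ge0}\pi^{-n}M$, so $M$ has an interior point by Baire's theorem.
Being a subgroup, it contains a ball $B_F(c)$ with $c>0$. We take the $\delta$
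given by Definition~\ref{def:diff} for $\varepsilon=c\,|\pi|^2$.

Let $r$ and $H$ be as in the statement, and let $L$ be the closure of $A(H)$, a
bounded $\OK$-module. Pick a power $\lambda$ of $\pi$ with
$|\pi|r<|\lambda|\le r$. Then $\lambda B^-_E(\rho)\subset H$, so
$\lambda M\subset L$ and
\begin{equation}
\label{eq:ball}
B_F(\varepsilon r)\subset\pi\lambda B_F(c)\subset\pi L.
\end{equation}

\smallskip\noindent\emph{Step 2: $f(H)=L$.}
Since $A(H)$ is dense in $L$ and $\pi L$ is a neighborhood of $0$,
\begin{equation}
\label{eq:digit}
L=A(H)+\pi L.
\end{equation}
Moreover, for all $x,h\in H$ and $n\ge0$,
\begin{equation}
\label{eq:congr}
f(x+\pi^nh)\equiv f(x)+\pi^nAh \pmod{\pi^{n+1}L},
\end{equation}
because the difference lies in $\pi^nB_F(\varepsilon r)$ by \eqref{eq:diff},
hence in $\pi^{n+1}L$ by \eqref{eq:ball}.

The case $x=0$, $n=0$ of \eqref{eq:congr} gives $f(H)\subset L$. Conversely, let
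$y\in L$. Starting from $x_0=0$, we construct $x_n\in H$ with
\[
y\equiv f(x_n)\pmod{\pi^nL}.
\]
Given $x_n$, equality \eqref{eq:digit} provides a digit $h_n\in H$ with
$y\equiv f(x_n)+\pi^nAh_n \pmod{\pi^{n+1}L}$, and by \eqref{eq:congr} we may take
$x_{n+1}=x_n+\pi^nh_n$. As $H$ is bounded and complete, $x_n$ tends to
$x=\sum_{n\ge0}\pi^nh_n\in H$. As $L$ is bounded, $f(x_n)$ tends to $y$. By
continuity, $f(x)=y$.

\smallskip\noindent\emph{Step 3: $A(H)=L$.}
Inequality \eqref{eq:diff} also holds with $A$ in place of $f$, its left side
being zero. So Step~2 applies to $A$, with the same $L$, and $A(H)=L=f(H)$.
\end{proof}

\section{Complements}
\label{sec:discussion}

\subsection{Comparison with the original proof}

After quoting the open mapping theorem, the proof in \cite{CRV14} makes three
separate norm estimates: one for the inclusion $f(H)\subset A(H)$, one to keep
the iterates and their corrections inside $H$, and one to show that the
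corrections decay geometrically. Above, the inclusion is a special case of
\eqref{eq:congr}. The other two estimates disappear, since a correction of the
form $\pi^nh_n$ visibly lies in $H$ and tends to $0$. The open mapping theorem
disappears too, since a digit only has to be correct modulo $\pi L$.

That theorem is now a by-product: Steps 1 and 3 for a linear $f$ say that $A(H)$
is open. In fact it follows quickly from the bare statement of
Lemma~\ref{lem:main}, so every proof of the lemma has to account for it.

\begin{rem}
Here is the deduction. Let $A:E\to F$ be a continuous linear surjection, put
$B=B_E(1)$, and suppose that some sequence $y_n\to0$ avoids $A(B)$. Then
$E\ne0$, so the shells $S_n=\pi^nB\setminus\pi^{n+1}B$ are nonempty. Define
$R:B\to F$ by $R(0)=0$ and $R=\pi^ny_n$ on $S_n$, so that
$\Vert R(x)\Vert=o(\Vert x\Vert)$. If $R(v)\ne R(w)$, then
$\Vert v\Vert\ne\Vert w\Vert$ and hence
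$\Vert v-w\Vert=\max(\Vert v\Vert,\Vert w\Vert)$. Thus $f=A+R$ is differentiable
at $0$ with differential $A$. For large $n$, Lemma~\ref{lem:main} with $\rho=1$
gives $f(S_n)\subset\pi^nA(B)$, whence $y_n\in A(B)$, a contradiction.
\end{rem}

\subsection{Constants and hypotheses}

\begin{rem}
The explicit radii of \cite[\S3.2]{CRV14}, where $K$ is algebraically closed,
come from the following criterion: if $B_F(1)\subset A(B_E(C))$, then any
$\delta$ for which \eqref{eq:diff} holds with some $\varepsilon<\rho/C$ is
suitable. Our proof gives the same criterion, because Steps 2 and 3 need nothing
from Step~1 except $B_F(\varepsilon r)\subset\pi L$. As $|K^\times|$ is dense in
$\mathbb R_{>0}$, we can choose $\pi,\lambda\in K$ with
$\varepsilon C/\rho<|\pi|<1$ and $\varepsilon r/|\pi|\le|\lambda|<\rho r/C$. Then
\[
B_F(\varepsilon r)\subset\pi\lambda B_F(1)\subset
\pi A\big(B_E(|\lambda|C)\big)\subset\pi A(H)\subset\pi L.
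\]
\end{rem}

\begin{rem}
\label{rem:trivial}
The nontriviality of the absolute value is implicit in \cite{CRV14}, through the
open mapping theorem, and the lemma is false without it. Indeed, let $K$ be
trivially valued, and let $E$ and $F$ be $K[[t]]$ with the norms
$2^{-\operatorname{ord}_t}$ and $4^{-\operatorname{ord}_t}$ respectively. Since
$\Vert x\Vert_F=\Vert x\Vert_E^2$, the map $f=0$ satisfies
Definition~\ref{def:diff} with $A$ the identity. Yet $f(H)\ne A(H)$ for every
lattice $H$.
\end{rem}

\end{document}
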